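\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathbb A}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[Alterations and resolution of Rees algebras]{Alterations and resolution of Rees algebras in positive characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics subject classification. 14E15.}}
\keywords{Rees algebras. Maximal contact. Alterations.}

\begin{document}

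\begin{abstract}
In positive characteristic, Villamayor's procedure of resolution by elimination stops at a monomial case. We show, in every dimension, that a full resolution by permissible blow-ups exists after a generically \'etale alteration of the base of a transversal projection. We also show that every basic object is resolved along all valuations by one sequence of permissible blow-ups of its product with a smooth scheme.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction.}

Hironaka's proof of desingularization rests on a statement about an ideal $J$ and an integer $b$ on a smooth scheme $V$. The order of $J$ can be made smaller than $b$ by blowing up {\em permissible} centers, that is, smooth centers along which the order is at least $b$. In the language of Rees algebras, every basic object $(V,\G,E)$ has a resolution. The proof, in characteristic zero, restricts the problem to a smooth subscheme of maximal contact. In positive characteristic there may be no such subscheme.

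In \cite{V} restriction is replaced by a transversal projection $\beta:V\to V'$, and $\G$ by an elimination algebra on $V'$. The main result there (Theorem 6.18 and Proposition 6.19; see also \cite{BrV}) is a stratification of the singular locus, together with a canonical sequence of permissible blow-ups. That sequence ends either in a resolution or in a {\em monomial case}, and in the second event singular points remain. They can be removed in the strong monomial case of Benito and Villamayor \cite{BeV}, and Kawanoue and Matsuki \cite{KM} obtain resolution when $\dim V=3$.

Our purpose is to remove the second alternative, with no restriction on the dimension, on the characteristic, or on the kind of monomial case. The price is a change of base, which we carry out in two ways. Let the ground field be perfect, let $d=\dim V$, and let $e$ be the number of variables that are eliminated.

The first way keeps the dimension. We prove that there is a generically \'etale alteration $Y\to V'$ such that the pull-back of a Diff-algebra $\G$ to the smooth $d$-fold $V\times_{V'}Y$ has a resolution by permissible blow-ups (Theorem \ref{thalt}). This change of base creates no new singular points, and the resolution is obtained by blowing up components of the singular locus in any order.

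The second way uses only the operations of \cite{V}, namely those that make up a {\em local sequence of transformations}: permissible blow-ups, \'etale localization, and products with affine spaces. We prove that for every basic object there are a smooth scheme $Y$ of dimension $d-e$, and a single sequence of permissible blow-ups of $V\times Y$, after which {\em every} valuation centered on $V$ lifts to a point outside the singular locus (Theorem \ref{thloc}). In particular the canonical sequence of \cite{V} can always be continued to a local sequence that leaves no singular point and loses no valuation.

These results fall short of resolution of $\G$ on $V$ itself, which we neither prove nor disprove. Unlike the sequence of \cite{V}, our sequences are not canonical.

The one deep result that we use is de Jong's theorem on alterations \cite{dJ}. Splitting a finite projection by a change of base is an idea that goes back to Jung. Blowing up along a section is the device of N\'eron's smoothening (\cite{BLR}, Chapter 3), and of Hironaka's test sequences \cite{H}. When the section is the graph of an arc, Bravo, Encinas and Pascual-Escudero \cite{BEP} compute the number of permissible steps from the order of a Diff-algebra along the arc. Section 2 is that computation, with the arc replaced by a smooth scheme.

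Section 1 fixes the language. In Section 3 we show that a section on which suitable elements of $\G$ vanish has maximal contact, in any characteristic. Such sections are produced in Section 4, which contains the first theorem. The second is proved in Section 5.

For non-embedded resolution of threefolds we refer to \cite{CP}, and for the passage from order reduction to principalization to \cite{CPS}. Perry and Schreieder \cite{PS} sketch a proof of resolution of varieties in large characteristic. They also report an anonymous Lean project containing a proof in arbitrary positive characteristic, and another proof is announced in \cite{T}. We have not checked these announcements and do not use them. Our concern is with the condition that all centers be permissible for a prescribed Rees algebra, a condition which the existence of a principalization does not by itself provide.

\section{Rees algebras, Diff-algebras, and local sequences.}

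\begin{parrafo}\label{basic}
The field $k$ is perfect, of any characteristic. Apart from spectra of valuation rings and schemes over them, all schemes are separated and of finite type over $k$. Let $V$ be smooth of pure dimension $d$. A {\em Rees algebra} on $V$ is a finitely generated graded $\calo_V$-subalgebra $\G=\bigoplus_{n\geq0}I_nW^n$ of $\calo_V[W]$. Its singular locus is
$$\Sing(\G)=\{x\in V : \nu_x(I_n)\geq n \mbox{ for all } n\},$$
where $\nu_x$ is the order at $\calo_{V,x}$. We assume that this closed set is nowhere dense.

A smooth closed subscheme of $\Sing(\G)$ is a {\em permissible center}. If $V\leftarrow V_1$ is its blow-up, with exceptional hypersurface $H$, the {\em transform} of $\G$ is $\G_1=\bigoplus I(H)^{-n}I_n\calo_{V_1}W^n$.

A {\em basic object} $(V,\G,E)$ includes a set $E$ of smooth hypersurfaces with normal crossings. A {\em monoidal transformation} of it is the blow-up of a permissible center that has normal crossings with $E$. The new set $E_1$ consists of $H$ and the strict transforms of the members of $E$. A {\em resolution} is a sequence of monoidal transformations after which the singular locus is empty.

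A {\em local sequence} is a finite sequence of monoidal transformations and of pull-backs, the latter by \'etale morphisms or by projections $V\times\A^n\to V$ (\cite{V}, Definition 5.16).
\end{parrafo}

Restriction to $V\setminus\Sing(\G)$ is a local sequence that empties the singular locus, so a covering condition has to be imposed.

\begin{definition}\label{deflr}
A morphism $U\to V$ {\em covers valuations} if, for every valuation ring $R$ with algebraically closed field of fractions, every morphism $\Spec R\to V$ lifts to $U$. A local sequence
$$(V,\G,E)\longleftarrow\cdots\longleftarrow(V_r,\G_r,E_r)$$
is a {\em local resolution} if $\Sing(\G_r)=\emptyset$ and $V_r\to V$ covers valuations.
\end{definition}

\begin{remark}\label{rkval}
Proper surjective morphisms cover valuations, and the property is stable under composition. So a resolution is a local resolution.

Suppose given a local resolution, with $V$ irreducible. Then every valuation of $k(V)$ centered on $V$ extends to a valuation of the function field of a component of $V_r$, centered on $V_r$. Indeed, extend it to an algebraic closure of $k(V)$ and lift. If $\eta\in V_r$ is the image of the generic point, compose the induced valuation of $k(\eta)$ with a valuation ring that dominates the regular local ring $\calo_{V_r,\eta}$ and has residue field $k(\eta)$.
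\end{remark}

\begin{parrafo}\label{diff}
{\bf Diff-algebras.} A Rees algebra is a {\em Diff-algebra} if $I_n\supset I_{n+1}$, and every differential operator of order $r\leq n$ maps $I_n$ into $I_{n-r}$. If this holds for the operators relative to a smooth morphism, we speak of a {\em relative} Diff-algebra. We use two facts from \cite{V}.

1) There is a smallest Diff-algebra $G(\G)$ containing $\G$ (Theorem 3.3). The algebras $\G$ and $G(\G)$ admit the same local sequences, and have the same singular locus at each step (Theorem 5.18, a consequence of Giraud's Lemma).

2) If $\G$ is a Diff-algebra and $x\in\Sing(\G)$ is a closed point, the initial forms of degree $n$ of the elements of $I_n$, for all $n\geq1$, have as zero set a linear subspace $L_x$ of the tangent space (6.1). Its codimension is Hironaka's invariant $\tau_\G(x)$. For any Rees algebra, $\tau_\G=\tau_{G(\G)}$.

We write $\tau_\G\geq e$ if this inequality holds at all closed points of $\Sing(\G)$. A smooth morphism $\beta:V\to V'$ is {\em transversal} to a Diff-algebra $\G$ if $L_x\cap\ker d\beta_x=0$ at all those points. If $\tau_\G\geq e$, then near each of them a suitable set of $d-e$ regular parameters defines a transversal morphism to $\A^{d-e}$.

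Throughout, $N$ is a common multiple of the degrees of a finite set of local generators of $\G$. For a Diff-algebra,
\begin{equation}\label{singzero}
\Sing(\G)=V(I_N).
\end{equation}
In fact $I_N$ contains a power of each generator, so $I_1$ vanishes on $V(I_N)$. As $I_1$ contains the derivatives of $I_n$ of order less than $n$, the ideal $I_n$ has order at least $n$ at those points. The other inclusion is clear.
\end{parrafo}

An {\em alteration} is a proper, surjective, generically finite morphism of integral schemes.

\begin{theorem}[de Jong, \cite{dJ}, Theorem 4.1]\label{dejong}
Let $X$ be an integral scheme over the perfect field $k$, and let $T\subsetneq X$ be closed. There is a generically \'etale alteration $Y\to X$, with $Y$ smooth, such that the inverse image of $T$ is the support of a divisor with strict normal crossings.
\end{theorem}

\section{Monoidal transformations along a section.}

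\begin{parrafo}\label{setting}
Fix a smooth scheme $Y$, a smooth morphism $\rho:Z\to Y$ of relative dimension $m$, and a section $\sigma:Y\to Z$. Its image $\Gamma$ is closed in $Z$. Near a point $\sigma(y)$ the ideal of $\Gamma$ is generated by relative \'etale coordinates $z_1,\dots,z_m$, and the completion of $\calo_{Z,\sigma(y)}$ along $\Gamma$ is $\calo_{Y,y}[[z]]$. We write
$$g=\sum_\alpha c_\alpha(g)z^\alpha,\qquad c_\alpha(g)=\sigma^*\Delta^\alpha(g)\in\calo_{Y,y},$$
where the $\Delta^\alpha$ are the relative Taylor operators. For $\delta\in\calo_{Y,y}$, a function $g$ lies in $(z_1,\dots,z_m,\delta)^n$ if and only if $\delta^{n-|\alpha|}$ divides $c_\alpha(g)$ whenever $|\alpha|<n$.

Fix also a reduced divisor $B\subset Y$ with strict normal crossings, and a Rees algebra $\G=\bigoplus I_nW^n$ on $Z$.
\end{parrafo}

\begin{definition}\label{defprin}
Let $D$ be an effective divisor supported on $B$. We say that $\G$ is {\em principal along $\Gamma$, with divisor $D$}, if at each $y\in Y$, for a local equation $\delta$ of $D$ and some coordinates as above:

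i) $\delta^{n-|\alpha|}$ divides $c_\alpha(g)$ for all $n$, all $g\in I_n$, and all $|\alpha|<n$;

ii) one of these quotients $c_\alpha(g)/\delta^{n-|\alpha|}$ is a unit.
\end{definition}

\begin{lemma}\label{crit}
If $\G$ is a Diff-algebra relative to $\rho$ and $\sigma^*I_N=\calo_Y(-ND)$, with $D$ supported on $B$, then $\G$ is principal along $\Gamma$ with divisor $D$.
\end{lemma}

\begin{proof}
Let $gW^n$ be one of the generators. Then $g^{N/n}\in I_N$, so $\delta^N$ divides $(\sigma^*g)^{N/n}$. As $Y$ is normal, $\delta^n$ divides $\sigma^*g$. Hence $\sigma^*I_n\subset(\delta^n)$ for all $n$, and i) follows from $\Delta^\alpha(I_n)\subset I_{n-|\alpha|}$. For ii), take $\alpha=0$ and an element $g\in I_N$ such that $\sigma^*g$ generates $(\delta^N)$.
\end{proof}

\begin{parrafo}\label{chart}
Let $P$ be an irreducible component of $B$, with local equation $u$. Blow up $Z$ at the smooth center $\sigma(P)$, whose ideal is $(z_1,\dots,z_m,u)$. Let $Z_1$ be the complement, in the blow-up, of the strict transform of $\rho^{-1}(P)$. Over the center, $Z_1$ is the chart
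$$z_i=uz_i',\qquad 1\leq i\leq m.$$
So $\rho_1:Z_1\to Y$ is smooth, with relative coordinates $z'_i$. The strict transform $\Gamma_1$ of $\Gamma$ lies in $Z_1$, is defined by $z'=0$, and is the image of a section $\sigma_1$.

On $Z_1$ the exceptional hypersurface is $\rho_1^{-1}(P)$. For any other component $P'$ of $B$, the strict transform of $\rho^{-1}(P')$ is $\rho_1^{-1}(P')$. The transform of $gW^n$ is $(g/u^n)W^n$, and
\begin{equation}\label{coef}
g/u^n=\sum_\alpha c_\alpha(g)\,u^{|\alpha|-n}(z')^\alpha .
\end{equation}
\end{parrafo}

\begin{proposition}\label{step}
Let $\G$ be principal along $\Gamma$, with divisor $D$. Then:

1) $\Sing(\G)\cap\Gamma=\sigma(\Supp D)$.

2) If $P$ is a component of $D$, then $\sigma(P)$ is a permissible center, and the transform of $\G$ on $Z_1$ is principal along $\Gamma_1$, with divisor $D-P$.
\end{proposition}

\begin{proof}
1) If $\delta$ vanishes at $y$, then $I_n\subset(z,\delta)^n$ has order at least $n$ at $\sigma(y)$. If $\delta$ is a unit, then by ii) some $g\in I_n$ has a unit coefficient $c_\alpha(g)$ with $|\alpha|<n$, so its order is less than $n$.

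2) The center is permissible by 1). By (\ref{coef}), the quotients in Definition \ref{defprin} do not change when $g$, $z$ and $\delta$ are replaced by $g/u^n$, $z'$ and $\delta/u$. This gives ii), and it gives i) for the functions $g/u^n$. These generate the transform of $I_n$, and i) is a condition of membership in an ideal.
\end{proof}

\section{Sections of maximal contact.}

Proposition \ref{step} says nothing about the singular points that lie outside $\Gamma$. We now give a condition under which there are none. It does not require $\G$ to contain a function of order one.

\begin{definition}\label{defmc}
In the setting of \ref{setting}, let $Z^\flat$ be the subscheme defined near $\sigma(y)$ by $z_{e+1}=\dots=z_m=0$. We say that $\Gamma$ has {\em maximal contact in $Z^\flat$ at $y$} if there are an integer $b\geq1$ and germs $f_1,\dots,f_e\in I_b$ such that:

i) each $f_i$ vanishes on $\Gamma$, that is, $c_0(f_i)=0$;

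ii) the $e$ forms
$$F_i=\sum_{\alpha\in\mathbb N^e,\ |\alpha|=b}c_\alpha(f_i)(y)\,T^\alpha\in k(y)[T_1,\dots,T_e]$$
have no common zero other than the origin, over an algebraic closure.
\end{definition}

\begin{proposition}\label{mc1}
Assume that $\G$ is a Diff-algebra relative to $\rho$, and that $\Gamma$ has maximal contact in $Z$ at $y$ (so $e=m$). Then $\Sing(\G)\subset\Gamma$ in a neighborhood of $\sigma(y)$.
\end{proposition}

\begin{proof}
Let $M$ be the maximal ideal of $\calo_{Z,\sigma(y)}$, and let $\mathfrak s$ be the radical ideal of $\Sing(\G)$ in this ring. Taylor's formula, with increment $-z$, gives
$$0=c_0(f_i)\equiv\sum_{|\alpha|\leq b}\Delta^\alpha(f_i)(-z)^\alpha \pmod{(z)^{b+1}}.$$
For $|\alpha|<b$ we have $\Delta^\alpha(f_i)\in I_1\subset\mathfrak s$. Therefore
$$\sum_{|\alpha|=b}c_\alpha(f_i)z^\alpha\in\mathfrak s+(z)^{b+1}.$$
By ii), the ideal $(F_1,\dots,F_e)$ contains all the monomials of some degree $l$. It follows that $(z)^l\subset\mathfrak s+M(z)^l$, and by Nakayama's Lemma $(z)^l\subset\mathfrak s$.
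\end{proof}

\begin{proposition}\label{mc2}
Assume that $\G$ is principal along $\Gamma$ with divisor $D$, and that $\Gamma$ has maximal contact in $Z^\flat$ at $y$. Let $P$ be a component of $D$, and let $\G_1$ be the transform of $\G$ on the whole blow-up of $Z$ at $\sigma(P)$. Let $Z_1^\flat$ be the strict transform of $Z^\flat$. Then:

1) $\Gamma_1$ has maximal contact in $Z_1^\flat$ at $y$.

2) A point of $\Sing(\G_1)\cap Z_1^\flat$ that lies over $\sigma(y)$ is equal to $\sigma_1(y)$.
\end{proposition}

\begin{proof}
We may assume that $y\in P$.

1) Near $\sigma_1(y)$ the subscheme $Z^\flat_1$ is defined by $z'_{e+1}=\dots=z'_m=0$. By (\ref{coef}), the functions $f_i/u^b$ vanish on $\Gamma_1$ and define the same forms $F_i$.

2) The fiber of $Z_1^\flat$ over $\sigma(y)$ is $\mathbb P^e_{k(y)}$, with homogeneous coordinates $T_1,\dots,T_e,U$ corresponding to $z_1,\dots,z_e,u$. The transform of $f_i\in(z,u)^b$ restricts on this fiber to a form $\Phi_i(T,U)$ of degree $b$, and
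$$\Phi_i(T,0)=F_i(T),\qquad \Phi_i(0,U)=0 .$$
The second equality holds because $c_0(f_i)=0$.

Let $(t:t_0)$, with $t=(t_1,\dots,t_e)$, be a geometric point of the fiber that maps to $\Sing(\G_1)$. A local homomorphism does not lower orders, so each $\Phi_i$ has multiplicity at least $b$ at $(t:t_0)$. A form of degree $b$ with multiplicity $b$ at a point is invariant under translation by any vector representing that point. Hence
$$F_i(t)=\Phi_i(t,0)=\Phi_i\big((t,0)-(t,t_0)\big)=\Phi_i(0,-t_0)=0$$
for all $i$. So $t=0$, and the point is $\sigma_1(y)$.
\end{proof}

\section{Projection of differential algebras and alterations.}

We first find multivalued sections with the properties in Definition \ref{defmc}. An alteration of the base will then separate their branches, and make the algebra principal along each of them.

\begin{lemma}\label{ci}
Let $\G$ be a Diff-algebra on $V$, and let $\beta:V\to V'$ be transversal, of relative dimension $e$, with $V'$ smooth and irreducible. Assume that $\dim\Sing(\G)<d-e$. Each closed point $x\in\Sing(\G)$ has an affine neighborhood $V_x$, with relative \'etale coordinates $x_1,\dots,x_e$, and functions $f_1,\dots,f_e\in I_b(V_x)$ for some $b\geq1$, such that:

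i) the forms $\sum_{|\alpha|=b}\Delta^\alpha(f_i)T^\alpha$, taken with the relative Taylor operators, have no nontrivial common zero at any geometric point of $V_x$;

ii) $X=V(f_1,\dots,f_e)$ has pure dimension $d-e$, and is flat and quasi-finite over $V'$;

iii) the generic fiber of $X\to V'$ is \'etale.

\noindent Moreover $X$ contains $\Sing(\G)\cap V_x$, and no component of $X$ lies in $\Sing(\G)$.
\end{lemma}

\begin{proof}
Restrict to $\ker d\beta_x$ the initial forms of degree $n$ of the elements of $I_n$, for all $n$. They form a graded subalgebra of $k(x)[T_1,\dots,T_e]$. By transversality the polynomial ring is finite over this subalgebra. Choose a homogeneous system of parameters of the subalgebra, raise its members to powers of the same degree $b$, and lift them to $f_1,\dots,f_e\in I_b$.

We now perturb the $f_i$ to obtain iii). The image of $\Sing(\G)$ is not dense in $V'$, so some nonzero $h_0\in\calo_{V',\beta(x)}$ vanishes on it. By (\ref{singzero}), and since $I_N^b\subset I_b$, a power $h$ of $h_0$ lies in $I_b$ and has order greater than $b$ at $x$. Consider
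$$f_i+h\Big(a_i+\sum_{j=1}^e a_{ij}x_j\Big),\qquad 1\leq i\leq e .$$
Fix a geometric point of the generic fiber of $\beta$, in the domain of the coordinates. The values at that point of these functions and of their relative Jacobian matrix depend on $(a_i,a_{ij})$ through an affine isomorphism. So the vanishing of the functions and of the Jacobian determinant is a condition of codimension $e+1$. The generic fiber has dimension $e$, and hence iii) holds for all $(a_i,a_{ij})$ outside a proper closed subset of $\A^{e+e^2}_{k(V')}$. The domain $\calo_{V',\beta(x)}$ is infinite, because $d-e\geq1$, so we can take the $a_i$ and $a_{ij}$ in it. The initial forms at $x$ have not changed.

Condition i) says that a resultant does not vanish. It holds at $x$, hence nearby. It also shows that $x$ is isolated in its fiber of $X\to V'$, so this morphism is quasi-finite after shrinking $V_x$. Then $X$ is a complete intersection of pure dimension $d-e$, and it is flat over the regular scheme $V'$. The last two assertions follow from $f_i\in I_b$ and from $\dim\Sing(\G)<d-e$.
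\end{proof}

\begin{lemma}\label{roots}
Let $J_1,\dots,J_s$ be nonzero sheaves of ideals on an integral scheme $X$, and let $N\geq1$. There are a generically \'etale alteration $Y\to X$ with $Y$ smooth, a divisor $B\subset Y$ with strict normal crossings, and effective divisors $D_l$ supported on $B$, such that $J_l\calo_Y=\calo_Y(-ND_l)$. Moreover the $D_l$ are {\em locally comparable}: near each point of $Y$, either $D_l\leq D_{l'}$ or $D_{l'}\leq D_l$.
\end{lemma}

\begin{proof}
After blowing up the product of all the ideals $J_l+J_{l'}$, including those with $l=l'$, we may assume that they are invertible. Then, locally, one of $J_l$ and $J_{l'}$ contains the other.

Choose local generators $c$ of the $J_l$ on a finite affine cover. For each $c$, adjoin to $k(X)$ a root of $T^{pN}+cT+c$ if $k$ has characteristic $p>0$, and a root of $T^N-c$ in characteristic zero. These polynomials are separable. If $\mu$ is a valuation with $\mu(c)>0$, the root has value $\mu(c)/pN$, respectively $\mu(c)/N$.

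Normalize $X$ in this extension, and apply Theorem \ref{dejong} to the inverse image of $\bigcup V(J_l)$. The order of $J_l\calo_Y$ along each prime divisor is then a multiple of $N$.
\end{proof}

\begin{theorem}\label{thalt}
Let $\G$ be a Diff-algebra on a smooth scheme $V$ over a perfect field. Let $\beta:V\to V'$ be transversal to $\G$, with $V'$ smooth and irreducible and $\dim\Sing(\G)<\dim V'$. There is a generically \'etale alteration $Y\to V'$, with $Y$ smooth, such that the pull-back $\G_Y$ of $\G$ to the smooth scheme $V_Y=V\times_{V'}Y$ has the following properties:

i) $\Sing(\G_Y)$ is the inverse image of $\Sing(\G)$.

ii) The basic object $(V_Y,\G_Y,E_Y)$ has a resolution. Here $E_Y$ consists of the inverse images of the components of a divisor $B\subset Y$ with strict normal crossings, which may be required to contain the inverse image of any given proper closed subset of $V'$.

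iii) A resolution is obtained by blowing up, at each step, an arbitrary irreducible component of the singular locus.
\end{theorem}

\begin{proof}
Pull-back does not lower orders, and $\Sing(\G_Y)\subset V(I_N\calo_{V_Y})$. So i) follows from (\ref{singzero}), for any $Y$.

{\em Construction of the sections.} Cover $\Sing(\G)$ by finitely many open sets $V_x$ as in Lemma \ref{ci}, each with its subscheme $X$. Let $Y'$ be the normalization of $V'$ in a finite Galois extension of $k(V')$ that splits all their generic fibers. The scheme $X\times_{V'}Y'$ is flat and quasi-finite over $Y'$, so each of its reduced irreducible components is birational and quasi-finite over $Y'$. By Zariski's Main Theorem, each is the image of a section defined over an open subset of $Y'$.

The restriction of $I_N$ to each of these finitely many sections is nonzero, by the last assertion of Lemma \ref{ci}. Extend these ideals to $Y'$, and apply Lemma \ref{roots} to them and to the ideal of the given closed subset. This defines $Y$ and $B$. By pull-back we obtain sections
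$$\sigma_a:Y_a\longrightarrow V_x\times_{V'}Y_a,\qquad Y_a\subset Y\mbox{ open},$$
whose images $\Gamma_a$ cover $\Sing(\G_Y)$.

Relative Taylor operators commute with change of base, so $\G_Y$ is a Diff-algebra relative to $Y$. By Lemma \ref{crit} it is principal along $\Gamma_a$, with a divisor $D_a$ on $Y_a$. In the coordinates $z_i=x_i-\sigma_a^*x_i$, the functions $f_i$ of Lemma \ref{ci} show that $\Gamma_a$ has maximal contact at every point. By Proposition \ref{mc1} there are open neighborhoods $Z_a$ of $\Gamma_a$, lying over $Y_a$, such that:

a) the $Z_a$ cover the singular locus, and its intersection with $Z_a$ lies in $\Gamma_a$;

b) the algebra is principal along $\Gamma_a$ with divisor $D_a$, and $\Gamma_a$ has maximal contact in $Z_a$ at every point;

c) the hypersurfaces of the basic object that meet $Z_a$ are, on $Z_a$, the inverse images of distinct components of $B$.

{\em The resolution.} Suppose that a basic object is given with finitely many data $(Z_a\to Y_a,\sigma_a,D_a)$ satisfying a), b) and c). By Proposition \ref{step}, the singular locus meets $Z_a$ in $\sigma_a(\Supp D_a)$. Let $C$ be an irreducible component of the singular locus, with its reduced structure. If $C$ meets $Z_a$, then $C\cap Z_a=\sigma_a(P)$ for a component $P$ of $D_a$. Hence $C$ is smooth, and by c) it has normal crossings with the hypersurfaces.

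Blow up $C$. For each $a$ such that $C$ meets $Z_a$, replace $Z_a$ and $\sigma_a$ as in \ref{chart}, and replace $D_a$ by $D_a-P$. Leave the other data unchanged. Every new singular point lies over an old one, so a) holds again by Proposition \ref{mc2}, 2). Condition b) holds by Propositions \ref{step}, 2) and \ref{mc2}, 1), and c) holds by \ref{chart}.

The sum of the multiplicities of all the $D_a$ has dropped. So the process stops, and it can stop only when the singular locus is empty.
\end{proof}

\section{Resolution by local sequences.}

The alteration in Theorem \ref{thalt} is not a smooth morphism, so it is not one of the steps allowed in a local sequence. However $V\times_{V'}Y$ is a subscheme of $V\times Y$, which is smooth over $V$. We now perform the blow-ups on this product. No global projection is needed, and $E$ may be arbitrary.

\begin{theorem}\label{thloc}
Let $(V,\G,E)$ be a basic object of dimension $d$ over a perfect field. Let $e\geq0$ be such that $\tau_\G\geq e$ and $\dim\Sing(\G)<d-e$, with $e\leq d$; the value $e=0$ is always allowed. There are a smooth scheme $Y$ of pure dimension $d-e$, and a sequence of monoidal transformations
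\begin{equation}\label{seq}
(V\times Y,\G_0,E_0)\longleftarrow(V_1,\G_1,E_1)\longleftarrow\cdots\longleftarrow(V_r,\G_r,E_r)
\end{equation}
of the pull-back of $(V,\G,E)$, such that $V_r\setminus\Sing(\G_r)\to V$ covers valuations.

In particular every basic object has a local resolution, in which only $d-e$ variables are adjoined.
\end{theorem}

The blow-ups are provided by the next proposition. Call a morphism $\pi:Y\to V$, with $Y$ smooth, {\em adapted} to $(V,\G,E)$ if the following holds on each connected component of $Y$. One has $I_N\calo_Y=\calo_Y(-ND)$; and $D$, together with the divisors $B_i=\pi^*H_i$ for those $H_i\in E$ that do not contain the image of the component, are locally comparable and supported on a divisor $B$ with strict normal crossings.

\begin{proposition}\label{graph}
Let $\G$ be a Diff-algebra, let $\pi:Y\to V$ be adapted to $(V,\G,E)$, and let $\Gamma\subset V\times Y$ be its graph. There is a sequence (\ref{seq}) of monoidal transformations, each of the kind described in Proposition \ref{step}, 2), such that the final strict transform $\Gamma_r$ of $\Gamma$ does not meet $\Sing(\G_r)$.
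\end{proposition}

\begin{proof}
We may assume that $Y$ is connected. Apply Section 2 to the projection $V\times Y\to Y$ and its section $\sigma=(\pi,\mathrm{id})$. By Lemma \ref{crit}, $\G_0$ is principal along $\Gamma$ with divisor $D$. By Proposition \ref{step} we can subtract the components of $D$ one at a time, in any order, by permissible blow-ups, and at the end the section misses the singular locus. The centers are closed in the whole blow-ups, because they are closed in the strict transforms of $\Gamma$. It remains to choose the order so that they have normal crossings with the $E_j$.

{\em A sufficient condition.} At each step let $D$ denote the current divisor. Let $B_i$ denote the restriction to the current section of the strict transform of $H_i\times Y$, for those $H_i$ that do not contain $\pi(Y)$. Call a component $P$ of $D$ {\em good} if, for each such $i$, either $P\leq B_i$ or $P\cap\Supp B_i=\emptyset$.

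We claim that, as long as only good components are used, the hypersurfaces of $E_j$ through a closed point of the section are of two kinds:

a) exceptional hypersurfaces, which are inverse images of distinct components of $B$;

b) strict transforms of the $H_i\times Y$, with equations $z_i+b_i$. Here the $z_i$ are distinct members of a system of coordinates as in \ref{setting}, and $b_i\in\calo_Y$ is an equation of $B_i$, or is zero if $\pi(Y)\subset H_i$.

At the start, take \'etale coordinates $x_i$ on $V$ that include equations of the $H_i$, and set $b_i=\pi^*x_i$ and $z_i=x_i-b_i$. Suppose that the claim holds at some step, and that $P$ is good and passes through the point, with equation $u$. Then $u$ divides each $b_i$ that occurs in b). So replacing those $z_i$ by $z_i+b_i$ does not change the ideal $(z,u)$ of the center. The new functions, the remaining $z_i$, and the equations of the components of $B$ form part of a regular system of parameters. Thus the center has normal crossings with $E_j$.

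After the blow-up, a) holds by \ref{chart}, and the equations in b) become $z'_i+b_i/u$. This proves the claim. It also shows that $B_i$ is replaced by $B_i-P$ if $P\leq B_i$, and is otherwise unchanged.

{\em The order.} Suppose that $D\neq0$. Let $s$ be the largest number of the $B_i$ that pass through one point of $\Supp D$. For each set $S$ of $s$ indices, let $M_S$ be the largest divisor that is bounded above by $D$ and by all the $B_i$, $i\in S$. By local comparability, $M_S$ coincides near each point with one of these divisors. Hence
$$\Supp M_S=\Supp D\cap\bigcap_{i\in S}\Supp B_i .$$
By the choice of $s$, this set does not meet $B_i$ for $i\notin S$. In particular the $M_S$ have disjoint supports.

Subtract the components of $\sum_SM_S$ one at a time, with their multiplicities. Each is good when its turn comes. Near a point of $\Supp M_S$ the effect is to subtract $M_S$ from $D$ and from the $B_i$, $i\in S$. One of these becomes zero, and the other $B_i$ are zero there already. Elsewhere nothing changes. So the divisors are still locally comparable, and either $D=0$ or $s$ has dropped. We conclude by induction on $s$.
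\end{proof}

\begin{proof}[Proof of Theorem \ref{thloc}]
We may assume that $\Sing(\G)\neq\emptyset$ and, by \ref{diff}, 1), that $\G$ is a Diff-algebra. Cover $\Sing(\G)$ by finitely many open sets $V_x$, each with a transversal morphism $\beta:V_x\to\A^{d-e}$ and a subscheme $X$ as in Lemma \ref{ci}.

On each reduced irreducible component of each $X$, apply Lemma \ref{roots} to the restrictions of $I_N$ and of those $I(H_i)^N$ that do not vanish on it. Let $Y$ be the disjoint union of the resulting alterations. It has pure dimension $d-e$, and the natural morphism $\pi:Y\to V$ is adapted. Let (\ref{seq}) be given by Proposition \ref{graph}, and let $\sigma_j:Y\to V_j$ be the section at step $j$.

Let $R$ be a valuation ring with algebraically closed field of fractions $K$, and let $\varphi:\Spec R\to V$ be a morphism. Suppose first that the closed point does not map to $\Sing(\G)$. As $R$ contains an algebraic closure of $k$, we can lift $\varphi$ to $V\times Y$ by means of any closed point of $Y$. This lift meets neither the centers nor the singular locus, and we are done. So assume that the closed point maps to $\Sing(\G)\cap V_x\subset X$.

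{\em A point of $X$ with the same projection.} Let $X_R=X\times_{\A^{d-e}}\Spec R$, formed by means of $\beta\varphi$. It is flat and quasi-finite over $R$, and $\varphi$ defines a rational point of its closed fiber. By flatness this point lies in the closure of a point of the generic fiber, whose residue field is $K$. The local ring of that closure at our point is a local subring of $K$ dominating $R$, so it equals $R$. We obtain $\varphi':\Spec R\to X$, which agrees with $\varphi$ on the closed point and satisfies $\beta\varphi'=\beta\varphi$.

The morphism $\varphi'$ factors through a reduced irreducible component of $X$. Alterations cover valuations, so $\varphi'=\pi\psi$ for some $\psi:\Spec R\to Y$. Let $y$ be the image of the closed point under $\psi$.

{\em The lift.} Write $\beta=(x_{e+1},\dots,x_d)$, and set $z_i=x_i-\pi^*x_i$ for $1\leq i\leq d$. The morphism $(\varphi,\psi):\Spec R\to V\times Y$ sends the closed point to $\sigma_0(y)$, and it factors through
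$$Z^\flat=\{z_{e+1}=\dots=z_d=0\}.$$
The functions $f_i$ of Lemma \ref{ci} show that $\Gamma$ has maximal contact in $Z^\flat$ at $y$.

If $(\varphi,\psi)$ factors through $\Gamma$, then $\sigma_r\psi$ is a lift of $\varphi$ that misses $\Sing(\G_r)$. Otherwise its generic point lies outside $\Gamma$, and hence outside all the centers. So it lifts to each $V_j$, and the lift factors through the strict transform of $Z^\flat$. Let $w_j\in V_j$ be the image of the closed point.

We claim that, for each $j$, either $w_j=\sigma_j(y)$ or $w_j\notin\Sing(\G_j)$. This is true for $j=0$. If $w_j\notin\Sing(\G_j)$, the next blow-up is an isomorphism near $w_j$, so $w_{j+1}\notin\Sing(\G_{j+1})$. If $w_j=\sigma_j(y)$, the claim for $j+1$ is Proposition \ref{mc2}, 2), which applies at every step by part 1) of that proposition.

Since $\sigma_r(y)\notin\Sing(\G_r)$, we get $w_r\notin\Sing(\G_r)$ in both cases. So the lift factors through $V_r\setminus\Sing(\G_r)$, as required.

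For the last assertion, replace $Y$ by the disjoint union of the members of a finite open cover, each \'etale over $\A^{d-e}$. The lifts constructed above persist, because $R$ is local. Now $V\times Y\to V\times\A^{d-e}$ is \'etale, and (\ref{seq}), followed by restriction to $V_r\setminus\Sing(\G_r)$, completes a local resolution.
\end{proof}

\begin{corollary}
Over a perfect field, the canonical sequence of \cite{V}, Proposition 6.19, can always be continued to a local resolution.
\end{corollary}

\begin{proof}
That sequence is proper and surjective. Apply Theorem \ref{thloc} to its last basic object.
\end{proof}

\begin{corollary}
Let $X\subset V$ be an integral hypersurface. There is a sequence of \'etale localizations, products with affine spaces, and blow-ups with smooth centers in the locus of maximal multiplicity, after which the strict transform $X_r$ of $X$ is smooth, and every valuation of $k(X)$ centered on $X$ extends to one centered on $X_r$.
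\end{corollary}

\begin{proof}
Let $b\geq2$ be the maximal multiplicity, and apply Theorem \ref{thloc} to $\calo_V[I(X)W^b]$. Along a local sequence the multiplicity never exceeds $b$, and the transform of this algebra is the algebra attached to the strict transform of $X$. So at the end the maximal multiplicity is less than $b$. Repeat the process on the resulting reduced hypersurface until it is smooth.

The composite morphism covers valuations. Over the smooth locus of $X$, the closed subscheme $X_r$ is the full inverse image of $X$. Hence the lift of a valuation of $k(X)$ factors through $X_r$, and we argue as in Remark \ref{rkval}.
\end{proof}

\end{document}
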